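# A White-Noise Surrogate for Two-Layer Neural Networks Trained with Weight Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We give exact asymptotics for the global minimizers of wide two-layer neural networks with weight decay. Both layers are trained, and the activation is any Lipschitz function, ReLU included. Inputs are Gaussian in dimension $d$, the label law is arbitrary, and the sample size need only satisfy $n/d\to\infty$. The weight decay is at the critical scale, where the generalization gap can be of constant order.

For convex Lipschitz losses, we prove that the optimal training objective agrees asymptotically with that of a convex problem driven by one Gaussian white noise. For logistic loss with noisy labels, this surrogate also determines the law of fresh predictions. We solve it explicitly for a family of teacher networks of growing width. The proof rests on a regularity lemma: after conditioning on $o(n)$ bits of information, a network of critical norm is a fixed function plus a conditionally Gaussian one.

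## 1 Introduction

Let $(x_i,y_i)_{i\le n}$ be independent with law $P$, where $x\sim\gamma:=N(0,I_d)$. A neuron is a function $\phi_\omega(x)=\sigma(w^\top x+b)$, with $\omega=(w,b)$ in a compact subset $\Omega$ of the unit ball of $\mathbb R^{d+1}$. The norm $\|f\|_\sigma$ is the least total variation of a signed measure representing $f$ as a mixture of neurons. We study

$$
\min_f\Big\{\frac1n\sum_{i=1}^nL_{y_i}(f(x_i))+\rho(f)\Big\},\qquad \rho(f):=\frac{\lambda}{R}\|f\|_\sigma,\quad R:=\sqrt{n/d}. \tag{1}
$$

This is a Lasso over a continuum of non-Gaussian features. For ReLU, with $\Omega$ the unit sphere, it is ordinary weight decay. Indeed, every global minimizer among networks $\sum_ja_j\sigma(w_j^\top x+b_j)$ of width above $n$, with penalty $\frac{\lambda}{2R}\sum_j(a_j^2+|w_j|^2+b_j^2)$, solves (1) (Neyshabur et al., 2015; Bach, 2017).

Networks of norm $o(R)$ obey a uniform law of large numbers. For fixed $\lambda$, the minimizer can have norm of order $R$, and uniform convergence no longer identifies its errors.

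Let $e_y(t;\varkappa):=\min_z\{L_y(z)+(t-z)^2/(2\varkappa)\}$ be the Moreau envelope, with $e_y(t;0)=L_y(t)$. Let $\mathcal W$ be the centered Gaussian process on $L^2(\gamma)$ with covariance $\langle f,g\rangle/n$. Our surrogate minimizes

$$
\mathcal S_{\beta,\kappa}(f):=\rho(f)+\mathbb E_{x,y}\Big[e_y(f(x);\kappa(x))+\tfrac12\beta(x)^2\kappa(x)\Big]+\mathcal W(\beta f). \tag{2}
$$

The deterministic functions $\beta,\kappa$ are calibrated by a max–min problem. As in the one-sample surrogate of Zhang et al. (2026), the penalty and the population law are retained, and one Gaussian object replaces the training set.

## 2 Main contributions and comparison with prior work

**Learned features with a general activation.** Most exact results for empirical risk minimization concern a fixed feature map. This includes Gaussian designs (Thrampoulidis et al., 2018), universality theorems (Hu and Lu, 2022; Montanari and Saeed, 2022), and their non-Gaussian corrections (Wen et al., 2025; Yaakoubi et al., 2026; Zhang et al., 2026). The last of these treats the Lasso with $p\asymp n$ well-conditioned features satisfying a Poincaré inequality. The features in (1) are infinite in number and have trace-class covariance.

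For wide networks with trained features, the closest result is that of Erba et al. (2025), developed further by Girardin et al. (2026). It treats a quadratic activation and a quadratic teacher at $n\asymp d^2$, where training reduces to matrix sensing. That reduction is unavailable for ReLU. To our knowledge, Theorems 1 and 2 are the first exact characterization of (1) for general activations and general targets.

**No restriction on the target or on the growth of $n/d$.** Labels may come from a teacher of any width or depth. The same formula holds at $n=d\log d$, at $n\asymp d^2$, and beyond polynomial sample sizes. We assume no central limit theorem for the scores and no regularity of the calibration.

**An explicit learning curve.** Under a symmetry condition, $\beta$ and $\kappa$ become scalars (Corollary 3). For a teacher with $1\ll m\ll d$ neurons, a smooth even activation and sufficiently strong weight decay, the surrogate reduces to a minimization in two real variables (Theorem 4).

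**Tools.** The new step is the regularity lemma, Proposition B.2. It combines Maurey's sampling argument (Pisier, 1981; Carl et al., 1999) with the Malliavin–Stein method (Nourdin and Peccati, 2012). It is related to the decomposition of Gaussian polynomials by De and Servedio (2014), and to the conditional Gaussian equivalence of Wen et al. (2025). Here the conditioning must also account for directions chosen by training.

We borrow the soft-minimum swap from Montanari and Saeed (2022) and the blockwise form of Gordon's inequality from Akhtiamov et al. (2024). Population Moreau envelopes appear in the generalization theory of Zhou et al. (2022).

**Organization.** Section 3 states the results and Section 4 explains the mechanism. Appendices A–D prove Theorem 1. Appendix E proves Theorem 2 and Corollary 3, and Appendix F proves Theorem 4.

## 3 Setting and theoretical results

### 3.1 Asymptotic setting and assumptions

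We let $d\to\infty$ and $n/d\to\infty$, with $\lambda>0$ fixed. The law $P$, the loss, $\sigma$ and $\Omega$ may depend on $n$. We write $P_n$ for the empirical average and $\|\cdot\|_q$ for the $L^q(\gamma)$ norm, with $\|\cdot\|=\|\cdot\|_2$.

**Assumption 1 (activation).** The function $\sigma$ is $1$-Lipschitz and $|\sigma(0)|\le1$.

**Assumption 2 (loss).** Each $L_y$ is nonnegative, convex and $1$-Lipschitz, and $\mathbb E L_y(0)^2\le L_0^2$ for a constant $L_0$.

Since $\Omega$ is arbitrary, Gaussian inputs with any covariance $\Sigma\preceq I_d$ are included. Fix $A\ge1$ and put

$$
\mathcal F:=\{f:\|f\|_\sigma\le AR,\ \|f\|_1\le A\}.
$$

Let $\widehat{\mathcal V}$ be the minimum of (1) over $\mathcal F$.

These constraints are inactive whenever $PL(f)\ge c_0\|f\|_1-c_1$ for constants $c_0>0$ and $c_1$. In that case, for large $A$, all $o(1)$-minimizers of (1) lie in $\mathcal F$ with probability tending to one (Appendix A.1). This covers absolute and Huber regression. It also covers hinge and logistic classification under the overlap condition used by Zhang et al. (2026):

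$$
\epsilon_0\le\mathbb P(y=1\mid x)\le1-\epsilon_0\quad\text{for a constant }\epsilon_0>0. \tag{3}
$$

### 3.2 The training objective

For measurable $\beta:\mathbb R^d\to[0,1]$ and bounded measurable $\kappa\ge0$, define

$$
\mathcal J(\beta,\kappa):=\mathbb E\min_{f\in\mathcal F}\mathcal S_{\beta,\kappa}(f),\qquad \mathcal V:=\sup_\beta\inf_\kappa\mathcal J(\beta,\kappa). \tag{4}
$$

An *observable* is a deterministic functional $\Gamma$, possibly nonconvex, with $\Gamma(0)=0$ and $|\Gamma(f)-\Gamma(g)|\le\|f-g\|_1$. Adding $\Gamma$ to (1) and (2) defines $\widehat{\mathcal V}^\Gamma$ and $\mathcal V^\Gamma$.

**Theorem 1 (one-sample surrogate for two-layer networks).** Under Assumptions 1 and 2,

$$
\mathbb E|\widehat{\mathcal V}-\mathcal V|\to0 .
$$

Moreover, $\mathbb E(\mathcal V^\Gamma-\widehat{\mathcal V}^\Gamma)_+\to0$ uniformly over observables $\Gamma$.

### 3.3 Fresh predictions

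A *calibration* is a sequence $(\beta_*,\kappa_*,F_*)$, with $F_*$ a random element of $\mathcal F$ defined jointly with $\mathcal W$, such that

$$
\inf_\kappa\mathcal J(\beta_*,\kappa)\ge\mathcal V-o(1),\qquad \mathbb E\,\mathcal S_{\beta_*,\kappa_*}(F_*)\le\mathcal V+o(1).
$$

Calibrations exist by the definition of $\mathcal V$, with $F_*$ a minimizer of (2).

**Theorem 2 (prediction law).** Suppose Assumption 1 and (3) hold, with $L_y(t)=\log(1+e^{-yt})$ and $y=\pm1$. Let $\widehat f\in\mathcal F$ have objective at most $\widehat{\mathcal V}+o_{\mathbb P}(1)$. For every calibration, and all tests $|\chi_n(x,y,t)|\le1$ that are $1$-Lipschitz in $t$,

$$
\mathbb E_{x,y}\,\chi_n(x,y,\widehat f(x))-\mathbb E\,\chi_n(x,y,F_*(x))\to0\quad\text{in probability}.
$$

By approximation with ramps, the classification errors also agree whenever $\lim_{t\downarrow0}\limsup_n\mathbb P(|F_*(x)|\le t)=0$.

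**Corollary 3 (scalar calibration).** Suppose $P$ and $\Omega$ are invariant under a compact group of orthogonal maps of $\mathbb R^d$. Suppose the least dimension of a nonzero invariant subspace tends to infinity. Then restricting (4) to constant $\beta,\kappa$ changes $\mathcal V$ by $o(1)$, and Theorem 2 holds for calibrations of the restricted problem.

### 3.4 Example: a teacher of growing width

Take neurons with $|w|=1$ and $b=0$. Fix a nonzero even $\sigma$ satisfying Assumption 1, with bounded derivatives of all positive orders and zero Gaussian mean. An example is $\cos t-e^{-1/2}$. Define its kernel by $\xi(w^\top w')=\langle\phi_w,\phi_{w'}\rangle$. Let

$$
f_\circ(x)=m^{-1/2}\sum_{j\le m}\sigma(x_j),\qquad \mathbb P(y=1\mid x)=p(f_\circ(x)),
$$

where $p:\mathbb R\to[\epsilon_0,1-\epsilon_0]$ is fixed and has two bounded continuous derivatives.

For $a\in[0,1]$, let $(U_\circ,U_a)$ be centered Gaussian with variances $\xi(1)$ and covariance $\xi(a)$. Draw $y=\pm1$ with $\mathbb P(y=1\mid U_\circ,U_a)=p(U_\circ)$. Set

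$$
\mathsf V:=\min_{c\in\mathbb R,\ a\in[0,1]}\Big\{\frac{\lambda|c|}{\sqrt\alpha}+\sup_{\varkappa>0}\Big(\mathbb E\,e_y(cU_a;\varkappa)-\frac{c^2\xi'(1)(1-a^2)}{2\alpha\varkappa}\Big)\Big\}. \tag{5}
$$

**Theorem 4 (explicit learning curve).** There is $\lambda_0$, depending only on $\sigma$, with the following property. Let $\lambda\ge\lambda_0$, $m\to\infty$, $m/d\to0$ and $n/(md)\to\alpha\in(0,\infty)$, and use logistic loss. Then the minimum of (1) tends to $\mathsf V$ in probability.

For any minimizers $\widehat f$ of (1) and $(c,a)$ of (5), the law of $(y,\widehat f(x))$ given the training set converges in probability to that of $(y,cU_a)$. Finally, $c\ne0$ exactly when

$$
\max_{a\in[0,1]}\Big\{\sqrt\alpha\,|\mathbb Ep'(U_\circ)|\,\xi(a)+\tfrac12\sqrt{\xi'(1)(1-a^2)}\Big\}>\lambda,
$$

and the test error then tends to $\mathbb P(ycU_a<0)$.

## 4 Gaussian-cell mechanism

A network of norm $R$ is approximated to constant accuracy by about $R^2$ of its neurons, sampled at random. Describing them takes about $R^2d=n$ bits, which is too many for a union bound.

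Far fewer neurons determine the non-Gaussian part of the network. Remove the top few eigendirections of the second-moment matrix of its weights. Two sampled neurons are then nearly orthogonal. Consequently, a small multiple of $R^2$ neurons already determines the tensor contractions that measure distance from Gaussianity.

Conditioning on these neurons costs a small multiple of $n$ bits, so by concentration it barely changes the optimal value. After conditioning, the network lies in a convex *cell*, where its fluctuations can be replaced by a conditionally Gaussian field. Gordon's inequality then gives (2). The lower bound uses a cell of the empirical minimizer, and the upper bound uses a cell of the surrogate minimizer.

## 5 Final discussion

The results concern global minimizers and do not assert that gradient descent finds them. They leave open bounded $n/d$, vanishing $\lambda$, squared loss and non-Gaussian inputs.

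The surrogate removes the training data but remains a high-dimensional problem. For constant $\beta$, its noise on unit-norm neurons is a spherical spin glass. Theorem 4 solves it in a replica-symmetric regime. We do not have a finite-dimensional formula in general.

## A Complexity bounds and localization

Constants $C$ depend only on $A,\lambda,L_0$. Auxiliary parameters are fixed before $n\to\infty$, and inequalities are asserted for large $n$.

We use the dual formula

$$
e_y(t;\varkappa)=\max_{|u|\le1}\{ut-L_y^*(u)-\varkappa u^2/2\}. \tag{6}
$$

Thus $e_y$ is jointly convex and $1$-Lipschitz in $t$. It is nonincreasing and $\frac12$-Lipschitz in $\varkappa$. By its definition, $b\mapsto e_y(t;s/b)$ is concave for $s\ge0$.

### A.1 Widths and sampled networks

Let $\mathcal B=\{\|f\|_\sigma\le R\}$. Let $\mathcal B_s$ be the closed convex hull of the functions $R(\phi_\omega-\phi_{\omega'})$ with $|\omega-\omega'|\le s$. Write $\mathsf w(\mathcal T)=\mathbb E\sup_{\mathcal T}|\mathcal W|$, and let $\mathsf r(\mathcal T)$ be the Rademacher complexity of $\mathcal T$ on $n$ points.

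Neurons have $\psi_2$ norm at most $C$, and $\|\phi_\omega-\phi_{\omega'}\|_{\psi_2}\le C|\omega-\omega'|$. Dudley's bound and $\int_0^s\sqrt{d\log(C/t)}\,dt\le C\sqrt{sd}$ therefore give

$$
\mathsf w(\beta\mathcal B)\le C\|\beta\|_4,\qquad \mathsf r(\mathcal B)\le C,\qquad \mathsf w(\mathcal B_s)+\mathsf r(\mathcal B_s)+\mathsf w(\mathsf T\mathcal B)\le C\sqrt s. \tag{7}
$$

Here $\beta\in L^4$ is arbitrary, and $\mathsf T$ is any orthogonal projection with $\sup_\omega\|\mathsf T\phi_\omega\|\le s$.

Three consequences will be used repeatedly.

- Symmetrization and contraction give $\mathbb E\sup_{\mathcal F}P_n|f|\le C$.
- By rescaling, replacing $\mathcal F$ with $(1+\tau)\mathcal F$ lowers the expected minimum of either objective by at most $C\tau$.
- If $\beta\le\beta'$, then

$$
\mathcal J(\beta',\kappa)\ge\mathcal J(\beta,\kappa)-C\|\beta'-\beta\|_4. \tag{8}
$$

The last two statements remain true after adding an observable.

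We can now check that the constraints in Section 3.1 are inactive. Comparison with zero gives $\rho(f)+P_nL(f)\le L_0+1$ for all near-minimizers, with high probability. The supremum of $(P-P_n)L(f)$ over $\{\rho\le L_0+1\}$ has bounded mean by (7). By Efron–Stein, its variance is $O(R^2/n)=O(1/d)$. Hence $PL(f)$, and then $\|f\|_1$, is bounded independently of $A$.

Let $\mathcal M$ be the compact convex set of probability measures $\pi$ on $\Omega\times\{-1,0,1\}$ for which

$$
f_\pi:=AR\int\varsigma\,\phi_\omega\,d\pi(\omega,\varsigma)
$$

belongs to $\mathcal F$. Objectives evaluated at $\pi$ use the penalty $\lambda A\,\pi(\varsigma\ne0)$, so their minima over $\mathcal M$ and $\mathcal F$ agree. Put $M_\pi=\int ww^\top d\pi$.

An *$m$-sample* of $\pi$ is the network $\tilde f=\frac{AR}m\sum_{j\le m}\varsigma_j\phi_{\omega_j}$ formed from independent draws. For every Hilbert seminorm $|\cdot|_\bullet$,

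$$
\mathbb E|\tilde f-f_\pi|_\bullet\le ARm^{-1/2}\sup_\omega|\phi_\omega|_\bullet. \tag{9}
$$

**Lemma A.1.** For $s,t\in(0,1)$, the possible $m$-samples split into at most $\exp(Cmd\log(C/s)+Cns/t^2)$ classes. Two members of a class differ by an element of $A\mathcal B_s$ of norm at most $t$.

*Proof.* Record each sign, and record each $\omega_j$ up to a set of diameter $s$. Samples with the same record differ by an element of $A\mathcal B_s$. By (7) and Sudakov's minoration, that set splits into $\exp(Cns/t^2)$ pieces of diameter $t$. ∎

### A.2 Large values

Let $\Xi=1+\|P_n[(x,1)(x,1)^\top]\|_{\rm op}^{1/2}$, so that $\mathbb E\Xi^2\le C$.

**Lemma A.2.** For $r\ge1$ there are at most $\exp(Cn/r^2)$ deterministic pairs $(h',h)$, with $h\in\mathcal F$ and $\|h-h'\|_{\psi_1}\le r$, having the following property. For every training set and every $f\in\mathcal F$, some pair satisfies

$$
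\|f-h'\|_{\psi_1}\le r,\qquad \|f-h'\|_{L^2(P_n)}\le r\Xi .
$$

Let $\mathcal H_r$ be the set of these $h$, and let $D_r=Cr^{3/4}$. The sets $\mathcal K_h=\{f\in\mathcal F:\|f-h\|\le D_r\}$, $h\in\mathcal H_r$, cover $\mathcal F$. For $0\le\beta\le1$ and $1$-Lipschitz $\chi_y$ with $P\chi_y(0)^2\le L_0^2$,

$$
\mathbb E\max_{\mathcal H_r}|\mathcal W(\beta h)|+\mathbb E\max_{\mathcal H_r}|(P_n-P)\chi(h)|\le Cr^{-1/4}+Cn^{-1/2}. \tag{10}
$$

*Proof.* Using $2^{-l}$-nets of $\Omega$, write $\phi_\omega=\sum_{l\ge0}\Delta_l(\omega)$. The increment $\Delta_l$ takes at most $e^{Cd(l+1)}$ values. Each has $\psi_2$ norm at most $C2^{-l}$ and empirical norm at most $C2^{-l}\Xi$.

Approximate $AR\int\varsigma\Delta_l\,d\pi$ by an average of $m_l=\lfloor C_1R^22^{-l}/r^2\rfloor$ draws, or by zero if $m_l=0$. The analogue of (9) holds in $\psi_1$, with $\psi_2$ norms on the right. Indeed, for independent copies $X_j$ of a random function $X$, symmetrization and Jensen's inequality give

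$$
\mathbb E\exp\Big(c\,m^{-1/2}\Big|\sum_{j\le m}(X_j-\mathbb EX_j)(x)\Big|\Big)\le2\,\mathbb E\exp(2c^2X(x)^2).
$$

The expected error at level $l$ is thus at most $Cr2^{-l/2}/\sqrt{C_1}$, with an extra factor $\Xi$ for the empirical norm. For large $C_1$, some outcome $h'$ satisfies both bounds. There are at most $\exp(\sum_lCm_ld(l+1))\le\exp(Cn/r^2)$ outcomes. Pair each outcome with a point of $\mathcal F$ within $\psi_1$ distance $r$, if there is one.

If $\|g\|_1\le2A$ and $\|g\|_{\psi_1}\le4r$, then for integers $q\ge2$,

$$
\|g\|_q^q\le\|g\|_1^{1/2}\big(\|g\|_{2q-1}^{2q-1}\big)^{1/2}\le C^qq!\,r^{q-1/2}.
$$

The case $q=2$ proves the covering claim. The full bound is Bernstein's condition with variance $Cr^{3/2}$ and scale $Cr$.

Chain $\mathcal H_r$ through $\mathcal H_{2r},\mathcal H_{4r},\dots$, ending at $\{0\}$ at scale $CR$. By the Gaussian and Bernstein maximal inequalities, the links at scale $r'$ contribute at most $C(r'^{-1/4}+r'^{-1})$. Summing proves (10). ∎

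**Lemma A.3.** For every loss satisfying Assumption 2,

$$
\lim_{T\to\infty}\limsup_n\ \mathbb E\sup_{\mathcal F}|(P_n-P)(L(f)-T)_+|=0 .
$$

*Proof.* Put $\chi=(L-T)_+$, and take the pair $(h',h)$ associated with $f$. Then $|\chi(f)-\chi(h)|\le|f-h|\mathbf 1_I$, where $I=\{L(f)+L(h)>T\}$. Both $P(I)$ and $\mathbb E\sup_fP_n(I)$ are at most $C/T$. Hence $P|f-h|\mathbf 1_I\le Cr/\sqrt T$, and

$$
P_n|f-h|\mathbf 1_I\le r\Xi\sqrt{P_n(I)}+\sqrt T\,P_n(I)+P_n(|h-h'|-\sqrt T)_+ .
$$

We have $P\exp((|h-h'|-\sqrt T)_+/r)\le1+2e^{-\sqrt T/r}$. The expected maximum of the last term over all pairs is therefore at most $C/r+2re^{-\sqrt T/r}$. Apply (10), then let $T\to\infty$ and finally $r\to\infty$. ∎

## B The regularity lemma

### B.1 Cells

Let $\mathcal P$ be a finite partition of $\mathbb R^d$. Given $(x,y)$ with $x\in B\in\mathcal P$, let $\mathsf G$ be the Gaussian process on $L^2(\gamma)$ with mean $\mathbb E[g\mid B]$ and covariance $\operatorname{Cov}(g,g'\mid B)$. It is linear in $g$, and $\mathbb E\,\mathsf G(g)^2=\|g\|^2$.

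For $\mu\in\mathcal F$, put $\ell_{x,y}(t)=L_y(\mu(x)+t)-L_y(\mu(x))$. Let $\epsilon\in(0,1)$ and $k=\lceil1/\epsilon\rceil$.

We call $(\mu,\mathcal G,\mathcal P)$ an *$\epsilon$-cell of radius $D$* if the following hold.

1. Every $g\in\mathcal G$ has $\|g\|\le D$. The atoms of $\mathcal P$ have probabilities bounded below independently of $n$.
2. There is a finite partition $\mathcal E$ of the $(x,y)$-space, refining $\mathcal P$, with $1$-Lipschitz functions $\ell_E$ such that $|\ell_{x,y}(t)-\ell_E(t)|\le\epsilon(1+t^2)$ on each $E\in\mathcal E$.
3. For all $\mathbf g\in\mathcal G^k$ and all $1$-Lipschitz $\chi_E:\mathbb R^k\to\mathbb R$,

$$
\Big|\sum_{E\in\mathcal E}\mathbb E\big[\mathbf 1_E\{\chi_E(\mathbf g(x))-\chi_E(\mathsf G(\mathbf g))\}\big]\Big|\le\epsilon. \tag{11}
$$

A set $\mathcal C\subset\mathcal M$ is *admissible* if each $\pi\in\mathcal C$ has two properties. First, $f_\pi\in\mu+\mathcal G$. Second, for every $m\ge R^2$, its $m$-sample lies in $\mu+\mathcal G$ with probability at least $1/2$.

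### B.2 A seminorm measuring non-Gaussianity

Fix a subspace $V$ and integers $K\le K'$. Write $x=z+x'$ and $w=w_V+w'$ for the decompositions along $V$ and $V^\perp$, and put $M_\pi^V=\int w'w'^\top d\pi$.

Choose a finite partition $\mathcal Z$ of $V$ with $\mathbb E|z-\mathbb E[z\mid\mathcal Z]|^2\le1/K$. Let $\Pi$ project onto functions that, on each atom $a\in\mathcal Z$, are polynomials of degree at most $K$ in $x'$ alone. Since neurons are $1$-Lipschitz,

$$
\|(I-\Pi)\phi_\omega\|\le2K^{-1/2}. \tag{12}
$$

Let $T_{a,j}$ be the symmetric $j$-tensor in the orthonormal Hermite expansion of $\Pi g$ on $a$. Given a partition $\mathcal Q$ of the $(x,y)$-space with at most $q$ atoms, let $S_{E,a,l}$ be the Hermite tensors of $x'\mapsto P(E\mid a,x')$. Define

$$
N_a(g)=\sum_{1\le i<j\le K}\|T_{a,j}\|_{(i)}+\sum_{E\in\mathcal Q}\ \sum_{j\le K,\,l\le K'}\ \sum_{1\le i\le j\wedge l}\|S_{E,a,l}\otimes_iT_{a,j}\|_{\rm hs}.
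$$

Here $\|T\|_{(i)}$ is the operator norm of $T$ as a matrix with $i$ row indices, and $\otimes_i$ contracts $i$ indices. Put $N(g)^2=\sum_a\gamma(a)N_a(g)^2$.

Below, $C_*$ depends only on $K,K',q,A$, and in particular not on $V$. Clearly $N(g)\le C_*\|g\|$.

**Lemma B.1.**

(i) If $\|M^V_\pi\|_{\rm hs}\le2\eta$, an $m$-sample satisfies
$$
\mathbb EN(\tilde f-f_\pi)^2\le C_*R^2(\eta/m+m^{-3/2}).
$$

(ii) Given $D,\epsilon,K,q$, there are $K'$ and $\epsilon'>0$ with the following property. Let $\mathcal P_0$ be a partition of $\mathbb R^d$ refined by $\mathcal Q$, and take $\mathcal P=\mathcal Z\vee\mathcal P_0$ and $\mathcal E=\mathcal Z\vee\mathcal Q$. Then the left side of (11) is at most $\epsilon/4$ on
$$
\{g:g=\Pi g,\ \|g\|\le D,\ N(g)\le\epsilon'\}.
$$

*Proof of (i).* On an atom $a$, the conditional expectation of a neuron given $x'$ is a $|w'|$-Lipschitz function of $\hat w^\top x'$, where $\hat w=w'/|w'|$. Its tensor of order $j\ge1$ is therefore $c\,\hat w^{\otimes j}$ with $|c|\le|w'|$.

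For a symmetric tensor $S$ of norm at most one,
$$
\int c^2\|S\otimes_i\hat w^{\otimes j}\|_{\rm hs}^2\,d\pi\le\int\|S\otimes_1w'\|_{\rm hs}^2\,d\pi\le2\eta .
$$
Independence of the draws now bounds the second sum in $N_a$.

For the first sum, symmetrize. Let $X$ be a flattening of $\sum_{l\le m}\pm c_l\hat w_l^{\otimes j}$, with independent signs. There are three ways to pair the signs in $\operatorname{tr}(XX^\top)^2$, and each contributes at most $\sum_{l,l'}(w_l'^\top w'_{l'})^2$. Thus
$$
\mathbb E\|X\|_{\rm op}^4\le3(m+4m^2\eta^2).
$$
Rescaling by $AR/m$ proves (i).

*Proof of (ii).* Work on one atom $a$. Let $G=g-T_{a,0}$, with variance $\alpha^2$, and let $\tilde G$ be $G$ with its degree-$j$ part divided by $j$. Let $\psi$ be the part of $P(E\mid a,x')$ of degree at most $K'$. Since $\mathbb E|\nabla e^{\mathrm iG}|^2\le K\alpha^2$, replacing $\mathbf 1_E$ by $\psi$ changes $\mathbb E[\mathbf 1_Ee^{\mathrm iG}\mid a]$ by at most $\alpha\sqrt{K/K'}$.

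For $\varphi(t)=\mathbb E[\psi e^{\mathrm itG}]$, Gaussian integration by parts gives
$$
\varphi'(t)+t\alpha^2\varphi(t)=\mathrm i\,\mathbb E[e^{\mathrm itG}\nabla\psi^\top\nabla\tilde G]-t\,\mathbb E[\psi e^{\mathrm itG}(\nabla G^\top\nabla\tilde G-\alpha^2)].
$$

Expand both gradient products by the product formula for Hermite tensors. The first involves the contractions $S_{E,a,l}\otimes_iT_{a,j}$. After subtracting its mean $\alpha^2$, the second involves $T_{a,l}\otimes_iT_{a,j}$ with $1\le i\le l\le j$ and $i<j$. Each of these has norm at most $\alpha\|T_{a,j}\|_{(i)}$. Integrating the differential equation yields

$$
\big|\mathbb E[\mathbf 1_Ee^{\mathrm iG}\mid a]-P(E\mid a)e^{-\alpha^2/2}\big|\le\alpha\sqrt{K/K'}+C_*(1+\alpha)N_a(g). \tag{13}
$$

Now fix $g_1,\dots,g_k$ and a large $\Lambda$. Outside atoms of total probability $2k/\Lambda^2$, each $g_j$ has conditional norm at most $\Lambda D$ and $N_a(g_j)\le\Lambda\epsilon'$. By Cauchy–Schwarz, the excluded atoms contribute at most $2kD\sqrt{2k}/\Lambda$ to (11).

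On the other atoms, apply (13) to linear combinations of the $g_j$, letting $K'\to\infty$ and then $\epsilon'\to0$. Lévy's continuity theorem shows that $\mathbf g$ becomes Gaussian and independent of $\mathcal Q$. The convergence is uniform, since the means, covariances and numbers $P(E\mid a)$ range over a compact set.

Hypercontractivity bounds the fourth moments in terms of $K,\Lambda,D$, so first and second moments converge as well. Hence the mean and covariance on each $\mathcal P$-atom of nonvanishing conditional probability approach those on $a$. Atoms of vanishing conditional probability are negligible by Cauchy–Schwarz. This proves (ii). ∎

### B.3 Finding a cell

**Proposition B.2 (regularity lemma).** Fix $D,q_0$ and $\epsilon,\delta\in(0,1)$, and put $\epsilon_1=\epsilon^2/24$. There are $\eta>0$ and $C'$ such that the following holds for large $n$.

Let $\mathcal K\subset\mathcal F$ be closed and convex with diameter at most $D$. Let $\mathcal P_0$ be a partition of $\mathbb R^d$ with at most $q_0$ atoms. Let $\pi$ be any random element of $\mathcal M$ with $f_\pi\in\mathcal K$. Then there are a subspace $V$, a closed convex set $\mathcal G_0$, and an $\epsilon$-cell $(\mu,\mathcal G,\mathcal P)$ of radius $D+C$, all deterministic, such that:

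(a) $\mathcal P$ refines $\mathcal P_0$ outside one atom $B_0$, and $\gamma(B_0)\le\epsilon$.

(b) We have
$$
\mathbb P(\|M_\pi^V\|_{\rm hs}\le\eta)\ge e^{-C'd},\qquad \mathbb P(\|M_\pi^V\|_{\rm hs}\le\eta,\ f_\pi\in\mu+\mathcal G_0)\ge e^{-\delta n}.
$$

(c) The following convex set is admissible:
$$
\mathcal C=\{\pi'\in\mathcal M: f_{\pi'}\in\mathcal K,\ \|M^V_{\pi'}\|_{\rm hs}\le2\eta,\ \operatorname{dist}(f_{\pi'},\mu+\mathcal G_0)\le\epsilon_1\}.
$$

*Proof.* **Parameters.** By Arzelà–Ascoli, every $\mu$ admits a partition $\mathcal Q(\mu)$ that refines $\mathcal P_0$ and gives the loss approximation in item 2. Its size is at most some $q=q(\epsilon,q_0)$.

By (7), (12) and Sudakov's minoration, for large $K$ the set $(I-\Pi)\mathcal F$ splits into $e^{\delta n/4}$ pieces of diameter $\epsilon_1$. Increase $K$ if necessary. By (9), every $m$-sample with $m\ge R^2$ then satisfies
$$
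\|\tilde f-f\|\le C_0,\qquad\|(I-\Pi)(\tilde f-f)\|\le\epsilon_1
$$
with probability at least $3/4$, where $C_0$ depends only on $A$.

Take $K',\epsilon'$ from Lemma B.1(ii) for radius $D+C_0$. Set
$$
\theta=\epsilon'/(4C_*),\qquad J=\lceil2D^2/\theta^2\rceil+1,\qquad\delta'=\delta/(4J).
$$

In Lemma A.1, take $t=\theta/2$, then $s$ small, and then $m=\lceil c_1R^2\rceil$ with $c_1$ small. This leaves at most $e^{\delta'n}$ classes.

Finally choose $\eta$ so small that Lemma B.1(i) gives $N(\tilde f-f)\le\epsilon'/16$ with probability at least $3/4$, for all $m\ge c_1R^2$. It follows that, for any $V$ and $\mathcal Q$,

$$
\{f_{\pi'}:\|M^V_{\pi'}\|_{\rm hs}\le\eta\}\ \text{ splits into }e^{\delta'n}\text{ pieces of }N\text{-diameter at most }\epsilon'/4. \tag{14}
$$

**The subspace.** Since $\operatorname{tr}M_\pi\le1$, removing its top $k_0=\lceil4/\eta^2\rceil$ eigendirections leaves Hilbert–Schmidt norm at most $\eta/2$. Projections of rank $k_0$ have an $\eta/4$-net in operator norm of size $e^{C'd}$. Some $V$ in the net therefore satisfies the first bound in (b).

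Use a fixed partition of $\mathbb R^{k_0}$ for $\mathcal Z$. Within the event just found, choose a subevent $\mathcal A_0$ of probability at least $e^{-\delta n/2}$ on which $(I-\Pi)f_\pi$ stays in one piece.

**Iteration.** Given $\mathcal A_j$, put $\mu_j=\mathbb E[f_\pi\mid\mathcal A_j]$. Split $\mathcal A_j$ by (14), using $\mathcal Q(\mu_j)$. Call a piece *heavy* if its conditional probability is at least $e^{-2\delta'n}$. The other pieces have total conditional probability at most $e^{-\delta'n}$.

Stop if the mean of $f_\pi$ on some heavy piece is within $\theta$ of $\mu_j$. Otherwise, by the Pythagorean identity for conditional means, some heavy piece $\mathcal A_{j+1}$ has
$$
\|\mu_{j+1}-\mu_0\|^2\ge\|\mu_j-\mu_0\|^2+\theta^2/2 .
$$
The procedure therefore stops within $J$ rounds.

Let $\mu$ be the last $\mu_j$, and let $N$ be its seminorm. The final piece has probability at least $e^{-\delta n}$. On it, $f_\pi-\mu$ belongs to
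$$
\mathcal G_0:=\{g:\|g\|\le D,\ \|(I-\Pi)g\|\le\epsilon_1,\ N(g)\le\epsilon'/2\}.
$$
This proves (b).

**The cell.** Let $\mathcal G$ be the $3\epsilon_1$-neighborhood of $\{g=\Pi g:\|g\|\le D+C_0,\ N(g)\le\epsilon'\}$. The sampling bounds above give (c). The error in (11) is at most $\epsilon/4+6k\epsilon_1\le3\epsilon/4$.

It remains to remove small atoms. Arrange that $\mathcal Z$ has an atom of fixed positive probability at most $\epsilon_2$. Merge it with all atoms of $\mathcal Z\vee\mathcal P_0$ of probability below $\epsilon_2/(q_0|\mathcal Z|)$, and call the union $B_0$. This changes (11) by at most $2k(D+C)\sqrt{2\epsilon_2}$. Taking $\epsilon_2$ small completes the proof. ∎

## C Comparison inside a cell

Fix a cell of radius $D$ and an observable $\Gamma$. Attach a conditionally independent copy $\mathsf G_i$ to each observation, and put

$$
\widehat S(f)=\rho(f)+\Gamma(f)+P_nL(f),\qquad \widetilde S(f)=\rho(f)+\Gamma(f)+\frac1n\sum_iL_{y_i}\big(\mu(x_i)+\mathsf G_i(f-\mu)\big).
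$$

Throughout, $g$ ranges over $L^2$-bounded subsets of $C\mathcal B$.

Bounded $\mathcal P$-measurable functions form a bounded set of bounded dimension. Our Gaussian extrema are Lipschitz in such parameters, with Lipschitz constants of bounded mean by (7). They also have variance $O(1/n)$. A finite net therefore lets us exchange an expectation with an extremum over these parameters, at cost $o(1)$. We call this the *exchange principle*.

### C.1 Gaussian comparison

Let $\bar g$ and $\alpha_g^2$ be the conditional mean and variance of $g$ given $\mathcal P$. With independent standard normals $Z_i$, put $U_i(g)=\bar g(x_i)+\alpha_g(x_i)Z_i$.

For $u\in\mathbb R^n$ with $|u|\le\sqrt n$, let $u_B=(u_i)_{x_i\in B}$, and let $\beta_u$ equal $|u_B|/\sqrt{n\gamma(B)}$ on $B$. Define
$$
X(g,u)=\frac1n\sum_iu_i\mathsf G_i(g),\qquad Y(g,u)=\frac1n\sum_iu_iU_i(g)+\mathcal W(\beta_ug).
$$

**Lemma C.1.** Add to $X$ and $Y$ the same function of the indices and the training set. The index $g$ may carry auxiliary variables. Up to $o(1)$,

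$$
\mathbb E\inf_g\sup_uX\ge\mathbb E\inf_g\sup_uY,\qquad \mathbb E\sup_u\inf_gX\le\mathbb E\sup_u\inf_gY,\qquad \mathbb E\sup_{g,u}X\le\mathbb E\sup_{g,u}Y.
$$

*Proof.* Condition on the training set. Add $n^{-1}\sum_B|u_B|\alpha_g(B)Z'_B$ to $X$, with independent standard normals $Z_B'$, and subtract $\mathcal W(\beta_u\bar g)$ from $Y$. Both changes have expected supremum $O(n^{-1/2})$.

The means agree, and the covariance of $X$ now exceeds that of $Y$ by
$$
n^{-2}\sum_B\big(|u_B||u_B'|-u_B^\top u_B'\big)\big(\alpha_g(B)\alpha_{g'}(B)-\operatorname{Cov}(g,g'\mid B)\big).
$$
This is nonnegative, and it vanishes if $g=g'$ or $u=u'$. These are the hypotheses of Gordon's (1985) min–max inequality, with either index outermost. The third bound is Slepian's inequality. ∎

**Lemma C.2.** For $\tau\in(0,1)$ and $T$ large in terms of $\tau,D$,

$$
\mathbb E\sup_\omega\Big(\frac1n\sum_i\mathsf G_i(\phi_\omega)^2\Big)^{1/2}\le C,\qquad \mathbb E\sup_{g\in A\mathcal B_{\tau^2},\ \|g\|\le\tau}\frac1n\sum_i|\mathsf G_i(g)|\le C\tau,
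$$
$$
\mathbb E\sup_{g\in C\mathcal F,\ \|g\|\le D}\frac1n\sum_i(|\mathsf G_i(g)|-T)_+\le\tau .
$$

The same bounds hold with $g(x_i)$ in place of $\mathsf G_i(g)$.

*Proof.* For the true data, use respectively $\mathbb E\Xi\le C$, contraction with (7), and Lemma A.3 with loss $|t|$.

For $\mathsf G_i$, use the third inequality of Lemma C.1 and the exchange principle. If $|u|=q\sqrt n$, the first term of $Y$ is at most $q\|g\|+o(1)$. On single neurons, the second term is $o(1)$, which proves the first bound.

If also $|u_i|\le1$ for all $i$, then $\beta_u\le1+o(1)$ and $\|\beta_u\|_4\le C\sqrt q$. The second bound now follows from (7). For the third, $(|t|-T)_+\le\max_{|u|\le1}(ut-Tu^2)$ gives the estimate $\sup_q(qD+C\sqrt q-Tq^2)+o(1)$, which is small for large $T$. ∎

**Lemma C.3.** Given $\tau,D,\Lambda$, for small enough $\epsilon$,

$$
\mathbb E\sup_{g,\kappa}\Big|\frac1n\sum_ie_{y_i}\big(\mu(x_i)+U_i(g);\kappa(x_i)\big)-Pe(\mu+g;\kappa)\Big|\le\tau.
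$$

The supremum is over $g\in\mathcal G$ and $\mathcal P$-measurable $\kappa\ge0$ with $\|\kappa\|_1\le\Lambda$.

*Proof.* Subtract $L_y(\mu(x))$ from both terms. This costs $o(1)$, since $\operatorname{Var}P_nL(\mu)\le CR^2/n$. The remaining summands are Lipschitz in the bounded finite-dimensional parameter $(\bar g,\alpha_g,\kappa)$, so they obey a uniform law of large numbers.

The set $\{\kappa>\Lambda'\}$ contributes at most $2D\sqrt{\Lambda/\Lambda'}$ to the difference of expectations. Elsewhere, the envelope of $\ell_{x,y}$ at $t$ depends only on its values within distance $\Lambda'$ of $t$. Replace $\ell_{x,y}$ by $\ell_E$ and apply (11). Choose $\Lambda'$ large and then $\epsilon$ small. ∎

### C.2 Swapping the observations

**Proposition C.4.** Given $\tau,D$, let $\epsilon$ be small enough. There is a deterministic set $\mathcal T\subset(1+C\tau)\mathcal F\cap(\mu+\mathcal G)$ such that every nonempty admissible $\mathcal C$ satisfies

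$$
\mathbb E\inf_{\mathcal T}\widetilde S\le\mathbb E\inf_{\mathcal C}\widehat S+C\tau,\qquad \mathbb E\inf_{\mathcal T}\widehat S\le\mathbb E\inf_{\mathcal C}\widetilde S+C\tau .
$$

*Proof.* Let $m=\lceil R^2/\tau^2\rceil$, and consider the $m$-samples in $(1+C\tau)\mathcal F\cap(\mu+\mathcal G)$. Split them by Lemma A.1 with $s=\tau^2$ and $t=\tau$. Form $\mathcal T$ by choosing from each nonempty class a member whose penalty is within $\tau$ of the least. Then $\log|\mathcal T|\le C_\tau n$, with $C_\tau$ independent of $\epsilon$.

Fix $\pi\in\mathcal C$. Apply (9) to the population norm and to the empirical norm of either model. The proportion of nonzero signs has standard deviation at most $m^{-1/2}$. By Markov's inequality and admissibility, one sample controls all these errors and lies in $\mu+\mathcal G$. Lemma C.2 then gives
$$
\mathbb E\inf_{\mathcal T}S\le\mathbb E\inf_{\mathcal C}S+C\tau\qquad\text{for }S=\widehat S\text{ and }S=\widetilde S .
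$$

It remains to compare the two expected minima over $\mathcal T$. Subtract $P_nL(\mu)$ and clip $\ell_{x,y}$ to $[-T,T]$, calling the result $\ell^T$. By Lemma C.2 this costs $C\tau$. Replace each minimum by
$$
-\frac1{\theta n}\log\sum_{f\in\mathcal T}e^{-\theta nS(f)},\qquad\theta=C_\tau/\tau,
$$
which costs at most $\tau$.

Now replace $g(x_i)$ by $\mathsf G_i(g)$ one observation at a time, where $g=f-\mu$. Each step changes the expectation by at most
$$
\frac1{\theta n}\sup\Big|\mathbb E\log\big\langle e^{-\theta\ell^T(g(x))}\big\rangle-\mathbb E\log\big\langle e^{-\theta\ell^T(\mathsf G(g))}\big\rangle\Big|,
$$
where the supremum is over deterministic averages $\langle\cdot\rangle$ on $\mathcal T$.

Approximate the logarithm on $[e^{-\theta T},e^{\theta T}]$ by a polynomial, to accuracy $\theta\tau$. Each monomial is an average of a Lipschitz function of boundedly many scores. Replace $\ell_{x,y}$ by $\ell_E$ and apply (11). For small $\epsilon$, each step costs at most $3\tau/n$. ∎

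## D Proof of Theorem 1

Fix a small $\tau$ with $1/\tau$ an integer. By Lemma A.3, for large $T$ the objective
$$
\widehat S^T(f)=\rho(f)+\Gamma(f)+P_n(L(f)\wedge T)+P(L(f)-T)_+
$$
satisfies $\mathbb E\sup_{\mathcal F}|\widehat S-\widehat S^T|\le\tau$. Its minimum over any fixed set has bounded differences $T/n$. Thus $\widehat{\mathcal V}^\Gamma$ concentrates in $L^1$, and it suffices to compare expectations. Uniformity in $\Gamma$ follows because $\Gamma$ may depend on $n$.

### D.1 Lower bound

Here $\mathcal S$ and $\mathcal J$ include $\Gamma$. Fix $\beta$ and round it up to positive multiples of $\tau$. By (8), this lowers $\inf_\kappa\mathcal J$ by at most $C\tau$. Let $\mathcal P_0$ consist of its level sets.

**Choice of a cell.** Let $\hat\pi$ minimize $\widehat S^T$, and put $\delta=(\tau/T)^2$. For large $r$, Lemma A.2 gives $h$ with $\mathbb P(f_{\hat\pi}\in\mathcal K_h)\ge e^{-\delta n}$. Apply Proposition B.2 to $\hat\pi$ conditioned on this event, with $\epsilon\le\tau^4$ small in terms of $\tau$ and $D_r$.

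The difference $\min_{\mathcal C}\widehat S^T-\min_{\mathcal M}\widehat S^T$ vanishes with probability at least $e^{-2\delta n}$. By McDiarmid's inequality, its mean is at most $CT\sqrt\delta=C\tau$. Proposition C.4 gives
$$
\mathbb E\widehat{\mathcal V}^\Gamma\ge\mathbb E\inf_{\mathcal T}\widetilde S-C\tau .
$$
Set $\beta=1$ on $B_0$, again at cost $C\tau$ by (8). Now $\beta$ is $\mathcal P$-measurable.

**Gaussian comparison.** With $g=f-\mu$,
$$
\widetilde S(f)\ge\rho(f)+\Gamma(f)+\inf_{\zeta\in\mathbb R^n}\sup_{u:\beta_u\le\beta}\Big\{\frac1n\sum_i\big[L_{y_i}(\zeta_i)+u_i(\mu(x_i)-\zeta_i)\big]+X(g,u)\Big\}.
$$
Replace $X$ by $Y$ using Lemma C.1. Choose $u$ with $\beta_u=\beta$ and with $u_B$ parallel to $\Delta_B=(\mu(x_i)+U_i(g)-\zeta_i)_{x_i\in B}$. Then
$$
\frac{|u_B||\Delta_B|}n=\inf_{\varkappa>0}\Big\{\frac{|\Delta_B|^2}{2n\varkappa}+\frac{\gamma(B)\beta(B)^2\varkappa}2\Big\}.
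$$

Minimizing over $\zeta$ produces the empirical Moreau envelopes of Lemma C.3, with $\kappa$ a $\mathcal P$-measurable function. Since $\beta\ge\tau$, comparison with $\kappa=0$ restricts the infimum to $\|\kappa\|_1\le C(1+D_r)/\tau^2$ with high probability. The exceptional event is negligible because the losses are nonnegative and the remaining terms are bounded in $L^2$.

Lemma C.3 and the exchange principle, together with $\mathbb E\mathcal W(\beta\mu)=0$, give
$$
\mathbb E\inf_{\mathcal T}\widetilde S\ge\inf_\kappa\mathbb E\inf_{\mathcal T}\mathcal S_{\beta,\kappa}-C\tau\ge\inf_\kappa\mathcal J(\beta,\kappa)-C\tau .
$$
The initial $\beta$ was arbitrary, so $\mathbb E\widehat{\mathcal V}^\Gamma\ge\mathcal V^\Gamma-C\tau$.

### D.2 Upper bound

Now $\Gamma=0$. We need one cell that is nearly optimal for all $\beta$ in the weakly compact set $\mathfrak B=\{\tau\le\beta\le1\}\subset L^2(\gamma)$.

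**Step 1: one ball.** Take $r=\tau^{-4}$ and $D=D_r$. The variable $\min_{\mathcal K_h}\mathcal S_{\beta,\kappa}-\mathcal W(\beta h)$ is sub-Gaussian with variance proxy $D^2/n$. Also $D\sqrt{\log|\mathcal H_r|/n}\le C\tau$. With (10), this gives, for all $\beta,\kappa$,
$$
\min_{h\in\mathcal H_r}\mathbb E\min_{\mathcal K_h}\mathcal S_{\beta,\kappa}\le\mathcal J(\beta,\kappa)+C\tau .
$$

Define $\mathcal K_h$ for every $h\in\mathcal F$, and write $\kappa=s/\beta$. The function $\mathbb E\min_{\mathcal K_h}\mathcal S_{\beta,s/\beta}$ is convex in $(h,s)$. It is concave and norm-continuous in $\beta\in\mathfrak B$, hence weakly upper semicontinuous. Ky Fan's minimax theorem gives $h$ and $s$ with

$$
\sup_{\beta\in\mathfrak B}\mathbb E\min_{\mathcal K_h}\mathcal S_{\beta,s/\beta}\le\mathcal V+C\tau. \tag{15}
$$

Setting $s=0$ on a set $B$ increases such a supremum by at most $C\gamma(B)^{1/4}$, whatever the domain of minimization. To see this, compare with the function $\beta$ changed to $1$ on $B$, and use (7) and $L\le e(\cdot\,;s)+s/2$.

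Taking $\beta=1$ in (15) shows that $\|s\|_1\le C$. We may therefore set $s=0$ on $\{s>\tau^{-4}\}$ and round it to multiples of $\tau^2$, preserving (15). Let $\mathcal P_0$ consist of its level sets.

**Step 2: one cell.** Let $\mathcal M_h=\{\pi:f_\pi\in\mathcal K_h\}$ and $v=\tau/(1+D^2)$. For $\mathcal C\subset\mathcal M_h$, put
$$
\mathcal I(\mathcal C,\beta)=\mathbb E\min_{\pi\in\mathcal C}\big\{\mathcal S_{\beta,s/\beta}(\pi)+v\|f_\pi-h\|^2+v\|M_\pi\|_{\rm hs}^2\big\}.
$$
The added terms lie in $[0,\tau]$. Let $\pi_\beta$ minimize this objective over $\mathcal M_h$, and let $\beta_0$ maximize $\mathcal I(\mathcal M_h,\cdot)$ on $\mathfrak B$.

Apply Proposition B.2 to $\pi_{\beta_0}$. Choose $\epsilon\le\tau^4$ small in terms of $\tau,D$, and then choose $\delta$ with $D\sqrt\delta/v$ much smaller than $\epsilon_1^2$.

Suppose a fixed set contains $\pi_{\beta_0}$ with probability $p_0$. By Gaussian concentration, restricting to it raises the expected minimum by at most $CD\sqrt{\log(2/p_0)/n}$. By strong convexity, this quantity divided by $v$ bounds the mean squared distance from $\pi_{\beta_0}$ to the set, in the coordinates $(f_\pi,M_\pi)$.

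Apply this observation to the two sets in Proposition B.2(b). With probability at least $3/4$,
$$
\|M^V_{\pi_{\beta_0}}\|_{\rm hs}\le3\eta/2,\qquad\operatorname{dist}(f_{\pi_{\beta_0}},\mu+\mathcal G_0)\le\epsilon_1/2 .
$$
The first bound uses $d/n\to0$, so it holds however small $\eta$ is.

For $\beta\in\mathfrak B$, put $\beta_t=(1-t)\beta_0+t\beta$. The objectives at $\beta_t$ and $\beta_0$ differ by at most $C_\tau t$ in expected supremum. Their minimizers are thus at mean squared distance at most $C_\tau t/v$. For a small fixed $t>0$, independent of $\beta$, it follows that $\mathbb P(\pi_{\beta_t}\in\mathcal C)\ge1/2$, where $\mathcal C$ is the admissible set.

Concentration and concavity now give
$$
(1-t)\mathcal I(\mathcal M_h,\beta_0)+t\,\mathcal I(\mathcal C,\beta)\le\mathcal I(\mathcal C,\beta_t)\le\mathcal I(\mathcal M_h,\beta_0)+CD/\sqrt n .
$$
Hence

$$
\sup_{\beta\in\mathfrak B}\mathbb E\min_{\mathcal C}\mathcal S_{\beta,s/\beta}\le\mathcal V+C\tau. \tag{16}
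$$

Set $s=0$ on $B_0$. This preserves (16) and makes $s$ a $\mathcal P$-measurable function.

**Step 3: Gaussian comparison.** Write each loss in $\widetilde S$ in dual form. Since $\mathcal C$ is convex and compact, the minimum over $\pi$ commutes with the maximum over $u\in[-1,1]^n$. Apply the second inequality of Lemma C.1.

Given $u$, let $\beta$ be $\beta_u$ clipped to $[\tau,1]$, and put $\kappa=s/\beta$. Then $\|\beta_u-\beta\|_\infty\le\tau+o(1)$. By (6),
$$
\frac1n\sum_i\big[u_i(\mu(x_i)+U_i)-L^*_{y_i}(u_i)\big]\le\frac1n\sum_ie_{y_i}\big(\mu(x_i)+U_i;\kappa(x_i)\big)+\tfrac12P\beta^2\kappa+o(1).
$$
Lemma C.3, the exchange principle, (7) and (16) give $\mathbb E\min_{\mathcal C}\widetilde S\le\mathcal V+C\tau$. Proposition C.4 and rescaling then give $\mathbb E\widehat{\mathcal V}\le\mathcal V+C\tau$. Letting $\tau\downarrow0$ completes the proof. ∎

## E Prediction laws and scalar calibration

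For a random network $F$, define
$$
j_F(x,b)=\inf_{\varkappa\ge0}\big\{\mathbb E[e_y(F(x);\varkappa)\mid x]+b^2\varkappa/2\big\}.
$$
This is nondecreasing in $b$, and the substitution $\varkappa=s/b$ shows that it is concave. Moreover,

$$
\inf_\kappa\mathcal J(\beta,\kappa)=\inf_F\Big\{\mathbb E[\rho(F)+\mathcal W(\beta F)]+\int j_F(x,\beta(x))\,d\gamma\Big\}. \tag{17}
$$

### E.1 Proof of Theorem 2

**The function $\beta_*$ stays away from zero.** Fix a small $t$, and let $\varkappa$ attain $j_F(x,t)$. Write $u_y=e_y'(F(x);\varkappa)$. First-order optimality gives $\mathbb E[u_y^2\mid x]\le t^2$. By (3), some realization of $F(x)$ has $|u_\pm|\le t/\sqrt{\epsilon_0}$.

The proximal points $\zeta_y=F(x)-\varkappa u_y$ satisfy $|u_y|=(1+e^{y\zeta_y})^{-1}$. Therefore
$$
\varkappa(|u_+|+|u_-|)=\zeta_+-\zeta_-\ge\log(1/t),
$$
and so $\varkappa\ge c\log(1/t)/t$, with $c>0$ depending only on $\epsilon_0$. Testing $2\varkappa$ at $b=t/2$ gives $j_F(x,t/2)\le j_F(x,t)-t^2\varkappa/4$.

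By (7), replacing $\beta_*$ with $\beta_*\vee t$ thus raises (17) by at least
$$
\tfrac c4\,t\log(1/t)\,\gamma(\beta_*\le t/2)-Ct .
$$
Since $\beta_*$ is nearly optimal, $\limsup_n\gamma(\beta_*\le t/2)\le C/(c\log(1/t))$.

**Stability.** The function $e_++e_-$ is strictly convex on $\mathbb R\times[0,\infty)$. Indeed, suppose it were affine on a segment. The unique maximizers $u_\pm$ in (6) would be constant there, and so would both $t-\varkappa u_\pm$. Since $u_+<0<u_-$, the segment is a point.

Suppose $\mathbb E\mathcal S_{\beta_*,\kappa}(F)\le\mathcal V+o(1)$. Then $(F(x),\kappa(x))$ is tight, because $\|F\|_1\le A$, $P\beta_*^2\kappa\le C$, and $\beta_*$ stays away from zero. The midpoint of $(F,\kappa)$ and $(F_*,\kappa_*)$ has value at least $\mathcal V-o(1)$, so the Jensen gap tends to zero. Strict convexity and (3) imply $F(x)-F_*(x)\to0$ in probability.

**Transfer.** Take $\Gamma(f)=P\chi_n(f)-P\chi_n(0)$. Let $\delta_n\to0$ so slowly that the errors in Theorem 1, in the calibration, and in the optimality of $\widehat f$ are $o_{\mathbb P}(\delta_n)$.

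At $\beta_*$, a near-minimizer of the surrogate perturbed by $\delta_n\Gamma$ is a near-minimizer of the unperturbed one. Stability therefore gives
$$
\mathcal V^{\delta_n\Gamma}\ge\mathcal V+\delta_n\mathbb E\Gamma(F_*)-o(\delta_n).
$$
On the other hand, $\widehat{\mathcal V}^{\delta_n\Gamma}\le\mathcal V+\delta_n\Gamma(\widehat f)+o_{\mathbb P}(\delta_n)$. Theorem 1 yields $\Gamma(\widehat f)\ge\mathbb E\Gamma(F_*)-o_{\mathbb P}(1)$. Repeat the argument with $-\Gamma$. ∎

### E.2 Proof of Corollary 3

Let $\beta$ be invariant, with $b=\|\beta\|>0$. The measure $\beta^2\gamma/b^2$ has relative entropy at most $2\log(1/b)$. Talagrand's (1996) inequality $W_2^2\le2\,\mathrm{KL}$ couples $x\sim\beta^2\gamma/b^2$ with $\tilde x\sim\gamma$ so that $b^2\mathbb E|x-\tilde x|^2\le C$.

Average the coupling over the group. The eigenspaces of $b^2\mathbb E(x-\tilde x)(x-\tilde x)^\top$ are then invariant, so its operator norm is $o(1)$.

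Apply one white noise on the coupling space to $bf(x)$ and to $bf(\tilde x)$. This couples $\mathcal W(\beta f)$ with a copy of $b\mathcal W(f)$. By the Dudley estimate behind (7), their difference has expected supremum $o(1)$ on $\mathcal F$, uniformly in $\beta$.

The function (17) is concave, upper semicontinuous and invariant. Its supremum can therefore be restricted to invariant $\beta$. Using the coupling and constant $\kappa$ shows that $\mathcal V$ is at most the scalar value plus $o(1)$.

Conversely, fix $b$ and use the noise $b\mathcal W$. The objective is linear in $\beta^2$, so minimax applies on $\{0\le\beta^2\le1,\ P\beta^2=b^2\}$. We have
$$
\max_\beta P\beta^2\kappa=\min_{\varkappa\ge0}\{b^2\varkappa+P(\kappa-\varkappa)_+\},\qquad e(f;\kappa)+\tfrac12(\kappa-\varkappa)_+\ge e(f;\varkappa).
$$
Average a maximizing $\beta^2$ over the group and apply the coupling. This gives $\beta$ with $\|\beta\|=b$ and
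$$
\inf_\kappa\mathcal J(\beta,\kappa)\ge\inf_{\varkappa\ge0}\mathcal J(b,\varkappa)-o(1).
$$
The two values therefore agree up to $o(1)$. Under the coupling, a scalar calibration $(b,\varkappa,F_*)$ gives the calibration $(\beta,\varkappa,F_*)$. ∎

## F Proof of Theorem 4

Corollary 3 applies, using signed permutations of the first $m$ coordinates and rotations of the others. We take $A$ large and construct a scalar calibration. In this appendix, $C$ and $c'>0$ depend only on $\sigma$.

The kernel is $\xi(t)=\sum_kc_k^2t^k$, summed over even $k\ge2$, with rapidly decreasing coefficients. It is not purely quadratic, because $\sigma$ is Lipschitz and nonzero.

The process $H(w)=R\,\mathcal W(\phi_w)$ can be written as $d^{-1/2}\sum_kc_k\langle G_k,w^{\otimes k}\rangle$, with standard Gaussian tensors $G_k$. Their injective norms are $O(\sqrt{kd})$. Hence $H$ has $C^2$ norm at most $C$ on the unit ball, with probability $1-e^{-c'd}$.

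**Step 1: first-order conditions.** Let $(c,a)$ minimize (5). By flipping the labels, assume $c\ge0$. Put $r=\sqrt{1-a^2}$ and $s=cr\sqrt{\xi'(1)/\alpha}$.

The optimal $\kappa$ in (5) solves $\kappa\beta=s$, where $\beta^2=\mathbb Ee_y'(cU_a;\kappa)^2\in(0,1]$. If $s=0$, take $\kappa=0$. Define
$$
\psi(t,t_\circ)=p(t_\circ)e_+'(t;\kappa)+(1-p(t_\circ))e_-'(t;\kappa),\qquad(\nu,-\eta)=\mathbb E\nabla\psi(cU_a,U_\circ).
$$
Put $\nu'=\sqrt\alpha\,\nu c\ge0$, $\eta'=\sqrt\alpha\,\eta$, and
$$
\mathsf g(t)=\eta'\xi(t)+\beta\sqrt{\xi'(1)(1-t^2)}.
$$

Suppose first that $c>0$. Differentiating (5) by Gaussian integration by parts gives

$$
\mathsf g(a)=\lambda+\nu'\xi(1),\qquad\mathsf g'(a)=0. \tag{18}
$$

Here $a<1$ because the slope at $1$ is infinite, and $a>0$ because $\lambda$ is large.

Since $t\xi'(t)\ge2\xi(t)$, every critical point of $\mathsf g$ with value at least $\lambda$ has $\sqrt{1-t^2}\le C/\lambda$. In that range, $\mathsf g$ is strictly concave in $\sqrt{1-t^2}$. Thus $a$ is its global maximizer on $[0,1]$. Equation (18) also gives

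$$
\eta'r\le C,\qquad(\eta'-\nu')\xi(1)\ge\lambda-C. \tag{19}
$$

**Step 2: the student neurons.** Let $\mathbf e_j$ be the coordinate vectors. Let $u_j$ minimize $H(a\mathbf e_j+ru)$ over unit vectors orthogonal to $\mathbf e_1,\dots,\mathbf e_m$. Up to a negligible constant, this is a spherical spin glass with mixture $\tilde\xi(t)=\xi(a^2+r^2t)-\xi(a^2)$.

For small $r$ we have $\tilde\xi''(1)<\tilde\xi'(1)$. Under this condition, the normalized ground-state energy tends to $\sqrt{\tilde\xi'(1)}$ (Chen and Sen, 2017). Their result extends to our coefficients by truncation, since Sudakov–Fernique bounds the energy of any mixture by the square root of its derivative at $1$. By Gaussian concentration,
$$
H(a\mathbf e_j+ru_j)\to-r\sqrt{\xi'(1)}\quad\text{uniformly in }j .
$$

Next we show that the $u_j$ are nearly orthonormal. Write $H(a\mathbf e_j+ru)=H(ru)+H_j(u)$. These $m+1$ processes are independent. Given the first, the $u_j$ are independent and symmetric, because $H$ is even.

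Let $\nabla'$ be the gradient in the last $d-m$ coordinates. With probability $1-e^{-c'd}$, we have $|\nabla'H(a\mathbf e_j)|\ge c'$, and $u_j$ is the fixed point of the contraction
$$
u\mapsto-\nabla'H(a\mathbf e_j+ru)/|\nabla'H(a\mathbf e_j+ru)|.
$$
On this event, $u_j$ is a $C/\sqrt d$-Lipschitz function of the Gaussian coefficients of $H_j$. After a symmetric Lipschitz extension, the $u_j$ are conditionally independent, centered and $C/\sqrt d$-sub-Gaussian.

For a unit vector $v\in\mathbb R^m$, the off-diagonal part of $|\sum_jv_ju_j|^2$ is a martingale sum. Stop it when the partial vector sum has norm above $2$. Its deviations of size $t$ then have probability at most $2e^{-c't^2d}$. A union bound over a net of size $9^m$ shows that the Gram matrix tends to the identity in operator norm.

Orthonormalize the $u_j$, moving each by $o(1)$. Put
$$
w_j=a\mathbf e_j+ru_j,\qquad F=c\,m^{-1/2}\sum_j\phi_{w_j}.
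$$
The planes spanned by $(\mathbf e_j,w_j)$ are mutually orthogonal. By the central limit theorem, $S:=(F(x),f_\circ(x))$ converges in law to $(cU_a,U_\circ)$. Also $\mathbb E\mathcal W(F)\to-s$.

**Step 3: the population gradient.** We claim that, uniformly over unit $w$,

$$
R\,\langle\psi(S),\phi_w\rangle=\sum_j\big[\nu'\xi(w^\top w_j)-\eta'\xi(w^\top\mathbf e_j)\big]+o(1). \tag{20}
$$

Put $\chi(t,t_\circ)=\psi(t,t_\circ)-\nu t+\eta t_\circ$, so that $\mathbb E\nabla\chi(S)\to0$. We must show that $\langle\chi(S),\phi_w\rangle=o(m^{-1/2})$.

The activation has no Hermite component of degree below two. Two integrations by parts therefore give a fixed $\sigma_2\in L^2$ with
$$
\langle\chi(S),\phi_w\rangle=\mathbb E\Big[\big(\nabla^2\chi(S)[\partial_wS,\partial_wS]+\nabla\chi(S)^\top\partial_w^2S\big)\,\sigma_2(w^\top x)\Big].
$$
Since $\sigma'$ is odd and bounded, $\|\partial_vS\|_4=O(m^{-1/2})$ for every unit $v$. The first term is thus $O(1/m)$.

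The second term is a sum over the planes, with weights of total size $O(m^{-1/2})$. In each summand, $\nabla\chi(S)$ multiplies a function of three linear forms that is bounded in $L^2$. By the Poincaré inequality, the conditional mean of $\nabla\chi(S)$ given those forms has variance $O(1/m)$. Its mean is $o(1)$, which proves (20).

**Step 4: a global certificate.** Define
$$
\Psi(w)=\sum_j\big[\eta'\xi(w^\top\mathbf e_j)-\nu'\xi(w^\top w_j)\big]-\beta H(w).
$$
We show that $\sup|\Psi|\le\lambda+o(1)$.

Apply Sudakov–Fernique and concentration to a grid of values of $w^\top\mathbf e_j$. This bounds $\max_w\{\eta'\xi(w^\top\mathbf e_j)-\beta H(w)\}$ by $\mathsf g(a)+o(1)$. So $w_j$ nearly maximizes this $C^2$-bounded function and is nearly critical for it.

The other terms of $\Psi$ have zero spherical gradient at $w_j$. Thus the spherical gradient of $\Psi$ at $w_j$ is $o(1)$. By (18), $\Psi(w_j)=\lambda+o(1)$. Both statements are uniform in $j$.

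Write $\Psi(w)=(\eta'-\nu')\sum_j\xi(w^\top w_j)+E(w)$. A rotation within $2r$ of the identity maps every $\mathbf e_j$ to $w_j$, and $\sum_j\xi(w^\top\mathbf e_j)$ has bounded $C^3$ norm. By (19), $E$ has $C^2$ norm at most $C$.

By evenness, assume that the point nearest to $w$ among the $\pm w_l$ is $w_j$, and put $t=w^\top w_j$. Then
$$
\sum_l\xi(w^\top w_l)\le c_2^2+(\xi(1)-c_2^2)t^2\le\xi(1)-c'|w-w_j|^2 .
$$
Consequently,
$$
-C\le\Psi(w)\le\lambda+o(1)-(c'\lambda-C)|w-w_j|^2,
$$
which proves the claim for large $\lambda$.

If $c=0$, take $F=0$ and flip the labels so that $\eta'\ge0$. The first-order condition is now $\max\mathsf g\le\lambda$. Increase $\eta'$ until equality holds, which only increases $\Psi$. Steps 2 and 4 with $\nu'=0$ give $\Psi\le\lambda+o(1)$, and the bound $\Psi\ge-C$ is immediate.

**Step 5: conclusion.** Write $u=e_y'(F(x);\kappa)$. By (20) and Step 4,
$$
\rho(f)+P[uf]+\beta\mathcal W(f)\ge-o(1)\quad\text{uniformly on }\mathcal F.
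$$
Also $Pu^2\to\beta^2$, and (18) gives $-P[uF]\to\lambda c/\sqrt\alpha-\beta s$.

The tangent inequality for $e_y$ at $(F,\kappa)$ now gives, for bounded $\varkappa$,
$$
\mathcal S_{\beta,\varkappa}(f)\ge Pe(F;\kappa)+\tfrac12\beta^2\kappa-P[uF]-o(1)=\mathsf V-o(1).
$$
Large $\varkappa$ cannot be optimal, since $\beta>0$. Direct evaluation gives $\mathbb E\mathcal S_{\beta,\kappa}(F)\le\mathsf V+o(1)$.

Finally, for every constant $b\in[0,1]$, testing the envelope at $F-\kappa u$ gives
$$
\inf_\varkappa\mathbb E\mathcal S_{b,\varkappa}(F)\le\frac{\lambda c}{\sqrt\alpha}+PL(F-\kappa u)+b\,(\kappa\beta-s)+o(1)=\mathsf V+o(1).
$$
Thus $(\beta,\kappa,F)$ is a scalar calibration with value $\mathsf V+o(1)$. Theorems 1 and 2, with Corollary 3, give the stated limits.

At $c=0$ we have $\beta=1/2$ and $\eta=\mathbb Ep'(U_\circ)$. If the strict inequality in Theorem 4 holds, then $c=0$ violates the first-order condition and is not a minimizer. Otherwise the argument above, which used only that condition, gives $\widehat f(x)\to0$ in probability. Every minimizer of (5) must then have $c=0$. ∎
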